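\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\defn}[1]{\textbf{\textit{\boldmath #1}}}
\newcommand{\KEY}{\textsc{key}}
\newcommand{\ANDe}{\textsc{and}}
\newcommand{\ORe}{\textsc{or}}
\newcommand{\YES}{\textsc{yes}}
\newcommand{\NO}{\textsc{no}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Four Cycles and Counting:\\
The Complexity of Another Hamiltonian Cycle in Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding, given a cubic graph and $k$ of its
Hamiltonian cycles, whether the graph has another one. For $k=1$ and $k=2$,
Smith's parity theorem says that the answer is always yes. The same theorem
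rules out the parsimonious reductions normally used to prove such problems
hard. We show that the problem is NP-complete for $k=4$, and for every larger
even $k$, even in 3-connected graphs. The case of odd $k\ge3$ remains open.
Our reduction repeatedly inserts one 16-vertex gadget into $K_4$, with each
copy controlling the choice that parity forces on the previous one.
We apply this construction to show that Smith's theorem is at the boundary of
tractability: a second Hamiltonian cycle \textit{through} a given edge always
exists, but it is NP-complete to decide whether there is a second one
\textit{avoiding} a given edge. We also show that unique Hamiltonicity is
coNP-hard for nearly cubic graphs, and that cubic graphs with exactly four
Hamiltonian cycles can have linear treewidth.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose a friend draws a cubic graph, traces a Hamiltonian cycle in it, and
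asks you whether there is another. You can answer without looking.
\defn{Smith's theorem} \cite{Tut46} states that every edge of a cubic graph
lies in an even number of Hamiltonian cycles, so there is a second cycle. If
your friend traces two cycles, the answer is still yes: an edge of the first
that is not in the second must lie in a third. After that the guarantee runs
out, since $K_4$ has only three Hamiltonian cycles. Still, a cubic graph with
only a handful of Hamiltonian cycles is a very constrained object, and one might
hope to recognize it quickly. Does the question ever become hard?

In this paper, we show that four cycles are enough to make it NP-complete.
The difficulty is that Smith's theorem also constrains the pieces of a graph.
For example, a cubic gadget that replaces a single edge, and thereby forces it
to be used, can always be traversed in an even number of ways. A reduction that
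uses many such gadgets turns one planted solution into exponentially many
Hamiltonian cycles. We need a graph that encodes an arbitrary formula and yet,
when the formula is unsatisfiable, has a nonzero constant number of Hamiltonian
cycles.

\subsection{Another Solution Problems}

Our question is an \defn{another solution problem} (ASP) in the sense of Ueda
and Nagao \cite{UN96} and Yato and Seta \cite{YS03}. For a fixed $k\ge0$, we
define \defn{cubic $k$-ASP} as follows: given a cubic graph and $k$ distinct
Hamiltonian cycles in it, decide whether it has any other Hamiltonian cycle.
All of our graphs are simple and undirected, and we identify a cycle with its
set of edges.

The usual way to prove hardness of such a problem is to show
\defn{ASP-completeness}, through a reduction that gives an efficient bijection
between solutions. This implies NP-completeness for every $k$ at once
\cite{YS03}. Hamiltonicity is ASP-complete in planar graphs of
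\textit{maximum} degree~3 \cite{Set02}, and even in grid graphs of maximum
degree~3 \cite{MIT24}. These reductions use many vertices of degree~2, which
force edges without multiplying solutions. As the MIT Hardness Group observes
\cite{MIT24}, Smith's theorem prevents any such result for cubic graphs.

Past work on the cubic case falls into three groups:
\begin{itemize}
\item \defn{Deciding and counting.} Hamiltonicity of cubic graphs, which is
  cubic $0$-ASP, is NP-complete \cite{GJT76}, and counting the cycles is
  \#P-complete \cite{LOT03}.
\item \defn{Finding a second cycle.} Thomason \cite{Tho78} extended Smith's
  theorem to graphs whose degrees are all odd, and Papadimitriou \cite{Pap94}
  placed the corresponding search problem in PPA. Liu \cite{Liu26} recently
  proved it PPA-complete, even when all but one vertex have degree~3.
  Aisenberg independently proved PPA-completeness for odd-degree graphs, as
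  reported in \cite{CH26}. Liu's exceptional vertex has unbounded degree, and
  is joined to the vertices that would otherwise have degree~2.
\item \defn{Graphs with few cycles.} Known infinite families include
  generalized Petersen graphs with exactly three Hamiltonian cycles
  \cite{Sch89}, planar cyclically 4-edge-connected cubic graphs with exactly
  four \cite{GMZ20}, and uniquely Hamiltonian graphs that are cubic except for
  two vertices of degree~4 \cite{ES80}.
\end{itemize}
To our knowledge, the complexity of cubic $k$-ASP was not known for any
$k\ge3$.

\subsection{Gadgets, Traversals, and Lifts}

A \defn{gadget} is a graph in which every vertex has degree 2 or 3. Its
vertices of degree 2 are its \defn{ports}. A \defn{traversal} of a gadget is a
collection of vertex-disjoint paths that covers all of its vertices, where each
path runs between two distinct ports. When a gadget is a proper induced subgraph
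of a cubic graph, each port has one outside edge. Every Hamiltonian cycle then
restricts to a traversal, and a port is the end of a path exactly when the cycle
uses its outside edge.

We build graphs in steps, each of which turns a cubic graph $G$ into a cubic
graph $G'$ by replacing one vertex or two edges with a gadget. In each step,
every edge of $G$ passes its name to an edge of $G'$. Untouched edges keep their
names, and distinct edges remain distinct. A Hamiltonian cycle $H'$ of $G'$ is a
\defn{lift} of a Hamiltonian cycle $H$ of $G$ if, for every edge $e$ of $G$, the
cycle $H'$ uses the edge named $e$ exactly when $H$ does. Thus $H'$ is a lift of
at most one cycle, and a lift of a lift is a lift. We will show that, for each
of our steps, every Hamiltonian cycle of $G'$ is a lift. Consequently, any
constraint that we establish among named edges continues to hold after all
later steps.

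\subsection{Our Results: Complexity}

Table~\ref{tab:results} lists our main results alongside the cases that were
already known. We prove that cubic $k$-ASP is NP-complete for every even
$k\ge4$. The reduction has linear size, so under the Exponential Time
Hypothesis these problems need exponential time. We do not resolve odd $k\ge3$,
nor the complexity of \textit{finding} the cycle that Smith's theorem
guarantees.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Given a cubic graph and\dots} & \textbf{Is there another\dots}
  & \textbf{Complexity}\\
\hline
no cycles & Hamiltonian cycle? & NP-complete \cite{GJT76}\\
one or two cycles & Hamiltonian cycle? & always yes \cite{Tut46}\\
$k=4,6,8,\dots$ cycles & Hamiltonian cycle?
  & \textbf{NP-complete} [\S\ref{sec:four}]\\
\hline
a cycle using edge $e$ & one using $e$? & always yes \cite{Tut46}\\
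a cycle avoiding edge $e$ & one avoiding $e$?
  & \textbf{NP-complete} [\S\ref{sec:prescribed}]\\
a cycle using edges $e,f$ & one using $e,f$?
  & \textbf{NP-complete} [\S\ref{sec:prescribed}]\\
\hline
\end{tabular}
\caption{Deciding whether a cubic graph has another Hamiltonian cycle. All of
the given cycles are Hamiltonian. The bold results are new, and hold for
3-connected graphs.}
\label{tab:results}
\end{table}

In Section~\ref{sec:applications}, we give further applications of the
construction. Unique Hamiltonicity is coNP-hard for graphs in which all but two
vertices have degree~3, whether the two exceptions have degree 2 or degree~4.
It is NP-hard to distinguish cubic graphs with four Hamiltonian cycles from
those with exponentially many. Finally, every graph is a minor of a 3-connected
cubic graph with exactly four Hamiltonian cycles.

\subsection{Our Results: Gadgets}

How can a graph contain many gadgets, each with an even number of traversals,
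and still have only four Hamiltonian cycles? We use a gadget that is inserted on
two edges $e$ and $f$, and requires every Hamiltonian cycle to use at least one
of them. A cycle that uses $e$ has exactly two lifts, distinguished by whether
they use a particular edge of the gadget, its \defn{key}. We then insert the
next gadget with this key in the role of $e$. If the new $f$ is unused, then
the key is forced. The factor of two has moved to the new gadget, and the total
number of cycles has not grown.

If $f$ is used, then the cycle is free to drop the key. We design the gadget so
that dropped keys let the cycle use further edges, which compute \ANDe{} and
\ORe{}, or choose the value of a variable. These edges serve as $f$ for later
gadgets, so a chain of gadgets evaluates a circuit. One last gadget allows the
circuit to start only if it accepts. Two factors of two remain, one from the
end of the chain and one from the last gadget, and these give the four cycles.

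The ingredients of the gadget are classical. One is the Petersen graph with two
adjacent vertices deleted. Inserting it on two disjoint edges is Isaacs's dot
product \cite{Isa75}, and pieces of the Petersen graph have long been used to
control Hamiltonian cycles, for instance by Chv\'atal \cite{Chv73} and
Fleischner \cite{Fle14}. The other is the replacement of a vertex by a fragment
with three outside edges, as in Tutte's work \cite{Tut46}. Gadgets that require
at least one of several edges appear in \cite{GJT76}. Our contribution is to
combine these ingredients so that they compute without accumulating cycles.

\section{Gadgets}
\label{sec:gadgets}

In this section, we determine exactly how our gadgets act on Hamiltonian cycles.
Sections~\ref{sec:petersen} and~\ref{sec:prism} analyze the two ingredients,
Section~\ref{sec:logic} combines them, and Section~\ref{sec:connectivity} shows
that they preserve 3-connectivity.

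\subsection{The Petersen Gadget}
\label{sec:petersen}

The \defn{Petersen gadget}, shown in Figure~\ref{fig:gadgets}, is the cycle
$v_0v_1\cdots v_7$ together with the chords $v_0v_4$ and $v_2v_6$. Its ports are
$v_1,v_3,v_5,v_7$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,
  font=\scriptsize}]
\begin{scope}
  \foreach \i in {0,...,7}
    {\node[vx] (p\i) at ({225-45*\i}:1.6) {$v_{\i}$};}
  \draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7)--(p0);
  \draw (p0)--(p4) (p2)--(p6);
  \draw[dashed] (p1)--(-2.4,0) node[left] {$e$};
  \draw[dashed] (p5)--(2.4,0);
  \draw[dashed] (p3)--(0,2.4) node[above] {$f$};
  \draw[dashed] (p7)--(0,-2.4);
\end{scope}
\begin{scope}[xshift=9.8cm]
  \foreach \i in {0,2,3,4,5,6,7}
    {\node[vx] (q\i) at ({225-45*\i}:1.6) {$v_{\i}$};}
  \foreach \i in {1,...,4}
    {\node[vx] (x\i) at (-2.3,{0.9*\i-2.25}) {$x_{\i}$};
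     \node[vx] (y\i) at (-4,{0.9*\i-2.25}) {$y_{\i}$};}
  \node[vx] (y0) at (-5.1,0) {$y_0$};
  \draw (q0)--(x1)--(x2)--(x3)--(x4)--(q2)--(q3)--(q4)--(q5);
  \draw (q6)--(q7)--(q0) (q0)--(q4) (q2)--(q6);
  \draw (y0)--(y1)--(y2)--(y3)--(y4)--(y0);
  \draw[very thick] (x1)--node[above] {\small\YES} (y1);
  \draw[very thick] (x2)--node[above] {\small\ANDe} (y2);
  \draw[very thick] (x3)--node[above] {\small\NO} (y3);
  \draw[very thick] (x4)--node[above] {\small\KEY} (y4);
  \draw[very thick] (q5)--node[right] {\small\ORe} (q6);
  \draw[dashed] (y0)--(-5.9,0) node[left] {$e$};
  \draw[dashed] (q5)--(2.4,0);
  \draw[dashed] (q3)--(0,2.4) node[above] {$f$};
  \draw[dashed] (q7)--(0,-2.4);
\end{scope}
\end{tikzpicture}
\caption{The Petersen gadget (left) and the logic gadget (right), each inserted
on $(e,f)$. Outside edges are dashed.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:six}
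The Petersen gadget has exactly six traversals. Writing $i$ for $v_i$, they are
\[
\begin{array}{lll}
\text{with ends } v_1,v_5: & 10762345, & 12340765;\\
\text{with ends } v_3,v_7: & 32104567, & 34562107;\\
\text{with four ends}: & \{1045,\ 3267\},\quad & \{1265,\ 3407\}.
\end{array}
\]
\end{lemma}

\begin{proof}
A traversal has two or four ends. Each end uses one edge of the gadget, and
every other vertex uses two. The rotation $v_i\mapsto v_{i+2}$ (indices modulo
8) is an automorphism, so there are three cases.

Suppose the ends are $v_5$ and $v_7$. Then $v_1$ and $v_3$ use both of their
edges, giving the path $v_0v_1v_2v_3v_4$. The chord $v_2v_6$ is therefore unused,
so $v_6$ uses its edges to $v_5$ and $v_7$. These vertices are ends, so $v_4v_5$
is unused. Then $v_4$ must use the chord $v_0v_4$, which closes a cycle. Hence
this case is impossible.

Suppose the ends are $v_1$ and $v_5$. Then the paths $v_2v_3v_4$ and $v_6v_7v_0$
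are used. The remaining edges of the gadget form the 6-cycle
$v_1v_0v_4v_5v_6v_2$, and each of its vertices needs exactly one more edge. Its
two perfect matchings give the first row. Rotating gives the second row.

Suppose all four ports are ends. Every edge of the 8-cycle joins a port to an
even vertex, so exactly four of these edges are used. The even vertices need
total degree 8, so both chords are used. The four edges then form a perfect
matching of the 8-cycle, and the two such matchings give the third row.
\end{proof}

Let $e=pp'$ and $f=qq'$ be distinct edges of a cubic graph. To \defn{insert} the
Petersen gadget on $(e,f)$, delete these two edges, add a new copy of the
gadget, and add the edges $pv_1$, $p'v_5$, $qv_3$, and $q'v_7$. The names $e$
and $f$ pass to $pv_1$ and $qv_3$, respectively.

\begin{lemma}\label{lem:petersen}
Let $G'$ be obtained from $G$ by inserting the Petersen gadget on $(e,f)$. Every
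Hamiltonian cycle of $G'$ is a lift. A Hamiltonian cycle $H$ of $G$ has no lifts
if it avoids both $e$ and $f$, and has exactly two otherwise. Moreover:
\begin{enumerate}[(a)]
\item If $H$ uses $e$, then one lift uses $v_0v_1$ and avoids $v_1v_2$ and
  $v_5v_6$. The other avoids $v_0v_1$ and uses $v_1v_2$ and $v_5v_6$.
\item If $H$ uses $f$ but not $e$, then both lifts use all three of these edges.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:six}, each path in which a Hamiltonian cycle of $G'$ meets the
gadget joins $v_1$ to $v_5$ or joins $v_3$ to $v_7$. Replace each such path,
together with its two outside edges, by $e$ or $f$ respectively. The result is a
Hamiltonian cycle of $G$ that uses $e$ or $f$, and the original cycle is a lift
of it. Conversely, if $H$ uses $e$ or $f$, then its lifts are obtained by
substituting either traversal from the appropriate row of Lemma~\ref{lem:six}.
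Statements (a) and (b) can be read from those rows.
\end{proof}

\subsection{The Prism Gadget}
\label{sec:prism}

For odd $m\ge3$, the \defn{$m$-prism} consists of two cycles
$x_0x_1\cdots x_{m-1}$ and $y_0y_1\cdots y_{m-1}$, joined by the \defn{rungs}
$r_i=x_iy_i$. Indices are modulo $m$. Let $D_i$ be the Hamiltonian cycle that
consists of $r_i$, $r_{i+1}$, and all edges of the two cycles other than
$x_ix_{i+1}$ and $y_iy_{i+1}$. The following fact is standard.

\begin{lemma}\label{lem:prism cycles}
For odd $m\ge3$, the Hamiltonian cycles of the $m$-prism are
$D_0,\dots,D_{m-1}$.
\end{lemma}

\begin{proof}
Fix a Hamiltonian cycle, and let $t_i$ be the number of edges it uses among
$x_ix_{i+1}$ and $y_iy_{i+1}$. Counting degrees at $x_i$ and $y_i$ shows that
$t_{i-1}+t_i$ is $2$ if $r_i$ is used and $4$ otherwise. So the $t_i$ all have
the same parity. If they all equal 1, then every rung is used and the cycle
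alternates between the $x$ side and the $y$ side, which is impossible for odd
$m$. Otherwise each $t_i$ is 0 or 2. The used edges are disconnected if none of
the $t_i$ is 0, and also if two or more are 0. So exactly one $t_i$ is 0, and
the cycle is $D_i$.
\end{proof}

Deleting $x_0$ from the $m$-prism leaves a gadget with ports $y_0$, $x_1$, and
$x_{m-1}$. Let $z$ be a vertex of a cubic graph, with incident edges
$h_0,h_1,h_2$. To \defn{expand} $z$ into an $m$-prism \defn{along} $h_0$, replace
$z$ with this gadget, attaching $h_0$, $h_1$, and $h_2$ to $y_0$, $x_1$, and
$x_{m-1}$, respectively. The three edges keep their names.

\begin{lemma}\label{lem:prism}
Let $G'$ be obtained from $G$ by such an expansion. Every Hamiltonian cycle of
$G'$ is a lift. The lifts of a Hamiltonian cycle $H$ of $G$ are as follows:
\begin{enumerate}[(a)]
\item If $H$ uses $h_0$ and $h_1$, it has one lift, whose only rung is $r_{m-1}$.
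\item If $H$ uses $h_0$ and $h_2$, it has one lift, whose only rung is $r_1$.
\item If $H$ avoids $h_0$, it has $m-2$ lifts, whose sets of rungs are
  $\{r_i,r_{i+1}\}$ for $1\le i\le m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The gadget has three ports, so every traversal is a single path. Contracting
this path to $z$ turns a Hamiltonian cycle of $G'$ into one of $G$. The lifts of
$H$ thus correspond to the Hamiltonian paths of the gadget between the two ports
that $H$ selects. Restoring $x_0$ turns these paths into the Hamiltonian cycles
of the prism in which $x_0$ is adjacent to those ports. The neighbors of $x_0$
are $y_0,x_1$ in $D_{m-1}$, they are $y_0,x_{m-1}$ in $D_0$, and they are
$x_1,x_{m-1}$ in every other $D_i$. The claim follows from
Lemma~\ref{lem:prism cycles}, since $r_0$ is not an edge of the gadget.
\end{proof}

\subsection{The Logic Gadget}
\label{sec:logic}

To insert the \defn{logic gadget} on $(e,f)$, first insert the Petersen gadget on
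$(e,f)$. Then expand $v_1$ into a 5-prism, with $h_0=e$, $h_1=v_0v_1$, and
$h_2=v_1v_2$. This adds 16 vertices in total; see Figure~\ref{fig:gadgets}. We
mark five edges of the gadget:
\[
\KEY=r_4,\qquad \ORe=v_5v_6,\qquad \ANDe=r_2,\qquad \YES=r_1,\qquad \NO=r_3.
\]

\begin{lemma}\label{lem:logic}
Let $G'$ be obtained from $G$ by inserting the logic gadget on $(e,f)$. Every
Hamiltonian cycle of $G'$ is a lift. A Hamiltonian cycle of $G$ that avoids both
$e$ and $f$ has no lifts, and the lifts of any other Hamiltonian cycle $H$ are
those listed in Table~\ref{tab:modes}.
\end{lemma}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|ccccc|}
\hline
& \textbf{Mode} & \textbf{Number of lifts} & \KEY & \ORe & \ANDe & \YES & \NO\\
\hline
$H$ uses $e$ & I & 1 & $\bullet$ & & & & \\
 & II & 1 & & $\bullet$ & & $\bullet$ & \\
\hline
$H$ uses $f$ but not $e$ & III & 2 & $\bullet$ & $\bullet$ & & & $\bullet$\\
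 & IV & 2 & & $\bullet$ & $\bullet$ & $\bullet$ & \\
 & V & 2 & & $\bullet$ & $\bullet$ & & $\bullet$\\
\hline
\end{tabular}
\caption{The lifts of $H$ through the logic gadget, grouped into five modes.
A dot means that the marked edge is used, and a blank means that it is avoided.}
\label{tab:modes}
\end{table}

\begin{proof}
Apply Lemma~\ref{lem:petersen} and then Lemma~\ref{lem:prism} with $m=5$.
Suppose $H$ uses $e$. One of its two lifts through the Petersen gadget uses
$h_0,h_1$ and avoids $v_5v_6$. After the expansion its only rung is $r_4$, which
gives mode~I. The other uses $h_0$, $h_2$, and $v_5v_6$. After the expansion its
only rung is $r_1$, which gives mode~II.

Suppose $H$ uses $f$ but not $e$. Both of its lifts through the Petersen gadget
avoid $h_0$ and use $v_5v_6$. Each has three further lifts, with rungs
$\{r_3,r_4\}$, $\{r_1,r_2\}$, and $\{r_2,r_3\}$. These give modes III, IV, and~V.
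\end{proof}

In particular, a cycle that has any lift has one that uses the key and one that
avoids it.

\subsection{Connectivity}
\label{sec:connectivity}

\begin{lemma}\label{lem:connected}
Inserting a Petersen gadget, expanding a vertex into a prism, and inserting a
logic gadget all take 3-connected cubic graphs to 3-connected cubic graphs.
\end{lemma}

\begin{proof}
To \defn{bridge} two distinct edges, subdivide each of them and join the two new
vertices. This keeps a graph simple and cubic. It also preserves
3-edge-connectivity, which for cubic graphs is equivalent to 3-connectivity.
Indeed, a cut with old vertices on both sides is crossed by at least three of
the (possibly subdivided) old edges. Any other cut has just one or two new
vertices on one side, and so has three or four edges.

Each of our operations is a sequence of bridgings. Inserting the Petersen gadget
subdivides $e$ by $v_1,v_0,v_4,v_5$ and $f$ by $v_3,v_2,v_6,v_7$, in these
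orders. Its other four edges $v_1v_2$, $v_0v_7$, $v_4v_3$, and $v_5v_6$ each
bridge a piece of $e$ and a piece of $f$. To expand $z$, rename it $y_0$ and
bridge $h_1$ and $h_2$, creating $x_1$ and $x_{m-1}$. Next bridge $y_0x_1$ and
$y_0x_{m-1}$, creating $y_1$ and $y_{m-1}$. Each remaining rung bridges a piece
of $x_1x_{m-1}$ and a piece of $y_1y_{m-1}$.
\end{proof}

\section{Four or More Cycles}
\label{sec:four}

In this section, we prove that cubic $k$-ASP is NP-complete for even $k\ge4$. We
assemble logic gadgets into gates in Section~\ref{sec:gates} and gates into
circuits in Section~\ref{sec:circuits}. We reduce from 3SAT for $k=4$ in
Section~\ref{sec:hardness}, and handle larger $k$ in Section~\ref{sec:more}.

\begin{lemma}\label{lem:np}
For every $k$, cubic $k$-ASP is in NP.
\end{lemma}

\begin{proof}
A Hamiltonian cycle different from the given ones is a certificate.
\end{proof}

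\subsection{Gates}
\label{sec:gates}

Let $e,f,f'$ be edges of a cubic graph with $e\notin\{f,f'\}$; we allow $f=f'$.
To \defn{attach a gate} at $e$ with \defn{inputs} $f$ and $f'$, insert a logic
gadget $L$ on $(e,f)$, and then insert a second logic gadget $L'$ on
$(\text{the key of }L,\,f')$. The \defn{outputs} of the gate are the edges
\ORe, \ANDe, \YES, and \NO{} of $L$. The \defn{key} of the gate is the key
of~$L'$.

\begin{lemma}\label{lem:gate}
Let $G'$ be obtained from $G$ by attaching a gate at $e$ with inputs $f$ and $f'$.
\begin{enumerate}[(a)]
\item A Hamiltonian cycle of $G'$ that uses \ORe{} uses at least one input, and
  one that uses \ANDe{} uses both inputs. None uses both \YES{} and \NO.
\item Let $H$ be a Hamiltonian cycle of $G$ that avoids both inputs. If $H$
  avoids $e$, it has no lifts. If $H$ uses $e$, it has exactly two lifts.
  Neither uses an output, and exactly one uses the key of the gate.
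\item Let $H$ be a Hamiltonian cycle of $G$ that uses exactly one of $e$ and $f$.
  Then $H$ has a lift that uses \ORe{} exactly if $H$ uses at least one input,
  and uses \ANDe{} exactly if $H$ uses both. If $H$ uses both inputs, we may
  choose which one of \YES{} and \NO{} the lift uses. In every case, we may
  independently choose whether it uses the key of the gate.
\end{enumerate}
\end{lemma}

\begin{proof}
We refer throughout to Lemma~\ref{lem:logic} and Table~\ref{tab:modes}.

(a) If $L$ is in mode III, IV, or V, then the cycle uses $f$. If $L$ is in mode
II, IV, or V, then the cycle avoids the key of $L$, so $L'$ forces it to use
$f'$. The edge \ORe{} is used only in modes II--V, and \ANDe{} only in modes IV
and~V. No mode uses both \YES{} and \NO.

(b) If $H$ avoids $e$, it does not lift through $L$. Otherwise it has one lift
in mode I and one in mode II. The latter avoids both $f'$ and the key of $L$, so
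it does not lift through $L'$. The former uses the key of $L$ and no output. It
has two lifts through $L'$, exactly one of which uses the key of~$L'$.

(c) Choose the mode of $L$ as follows: I if $H$ uses neither input, II if it
uses only $f'$, III if it uses only $f$, and either IV or V if it uses both.
This mode is available because $H$ uses $e$ exactly when it avoids $f$. It has
the required outputs. The resulting cycle avoids the key of $L$ only if it uses
$f'$. Hence it lifts through $L'$, and we may choose whether to use the key
of~$L'$.
\end{proof}

\subsection{Circuits}
\label{sec:circuits}

We start from $K_4$, with vertices $A,B,C,D$. Call $g=AC$ the \defn{guard} and
$s=AD$ the \defn{start}.

\begin{definition}
A \defn{circuit} is a cubic graph with a \defn{current key} and a set of edges
called \defn{wires}, built by the following rules.
\begin{itemize}
\item The \defn{empty circuit} is $K_4$ with a logic gadget inserted on
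  $(AB,CD)$. Its current key is the key of this gadget, and its only wire is $s$.
\item Given a circuit, we may attach a gate at its current key, with any two
  wires (possibly equal) as inputs. The key of the gate becomes the current key,
  and the outputs of the gate are added to the wires.
\end{itemize}
\end{definition}

The current key is never a wire, so the second rule is well defined. A wire
keeps its name after it is used as an input, so it can be an input of any
number of gates.

\begin{lemma}\label{lem:idle}
Every Hamiltonian cycle of a circuit is a lift of $ABCD$, which uses $s$ and
avoids $g$, or of $ABDC$, which uses $g$ and avoids $s$. Exactly two Hamiltonian
cycles of the circuit use $g$. Neither uses a wire, and exactly one uses the
current key.
\end{lemma}

\begin{proof}
The third Hamiltonian cycle of $K_4$ is $ACBD$. It avoids both $AB$ and $CD$, so
it has no lifts. This proves the first statement.

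We prove the rest by induction on the number of gates. The cycle $ABDC$ uses
$AB$, so it has two lifts to the empty circuit, in modes I and II. Both avoid
$s$, and only the first uses the key. Now attach a gate to a circuit that
satisfies the claim. The two cycles using $g$ avoid both inputs. By
Lemma~\ref{lem:gate}(b), the one that avoids the current key has no lifts. The
other has two lifts, which use no outputs, and exactly one of them uses the new
key.
\end{proof}

\subsection{NP-Hardness}
\label{sec:hardness}

The next lemma is our main reduction. It records a little more than we need for
$k=4$, for use in later sections.

\begin{lemma}\label{lem:reduction}
Let $\varphi$ be a 3-CNF formula with $n$ variables and $c\ge1$ clauses. In
polynomial time, we can construct a 3-connected cubic graph $G_\varphi$ on
$32(n+3c)+4$ vertices, three distinct edges $g,a,b$, and four Hamiltonian cycles,
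called \defn{idle}, with the following properties:
\begin{enumerate}[(a)]
\item The idle cycles are exactly the Hamiltonian cycles that use $g$. Their
  intersections with $\{a,b\}$ are the four different subsets of $\{a,b\}$.
\item If $\varphi$ is unsatisfiable, then every Hamiltonian cycle is idle.
\item If $\varphi$ is satisfiable, then some Hamiltonian cycle uses $a$ and $b$
  and avoids $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a circuit in which certain wires are \defn{labeled} by Boolean formulas.
Begin with the empty circuit, and label $s$ by the constant true. Then attach
the following gates, in order.
\begin{itemize}
\item For each variable $u$, attach a gate with both inputs equal to $s$. Label
  its output \YES{} by $u$ and its output \NO{} by $\neg u$.
\item For each clause $\ell_1\vee\ell_2\vee\ell_3$, attach a gate whose inputs
  are labeled $\ell_1$ and $\ell_2$, and label its output \ORe{} by
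  $\ell_1\vee\ell_2$. Attach another gate whose inputs are this wire and the
  wire labeled $\ell_3$, and label its output \ORe{} by the clause.
\item Combine the clauses one at a time using $c-1$ more gates. Label the output
  \ANDe{} of each by the conjunction of the labels of its inputs.
\end{itemize}
This produces a wire $w$ labeled $\varphi$. Let $a$ be the current key of the
finished circuit. To obtain $G_\varphi$, insert one final logic gadget on
$(g,w)$, and let $b$ be its key.

There are $n+3c-1$ gates, and hence $2(n+3c)$ logic gadgets in all, which gives
the number of vertices. The graph is 3-connected by Lemma~\ref{lem:connected}.

(a) By Lemma~\ref{lem:idle}, the circuit has two Hamiltonian cycles using $g$,
exactly one of which uses $a$. Each has two lifts through the final gadget,
exactly one of which uses $b$. These four lifts are the idle cycles. We can
compute them by maintaining the list of cycles that use $g$ as the gadgets are
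inserted.

(b) Suppose a Hamiltonian cycle $H$ avoids $g$. The final gadget forces $H$ to
use $w$. Set each variable $u$ to true exactly if $H$ uses the wire labeled $u$.
We claim that every labeled wire used by $H$ has a true label. This is immediate
for $s$ and for positive literals. It holds for negative literals because $H$
cannot use both \YES{} and \NO{} of the same gate. It follows for the other
labeled wires by induction, using Lemma~\ref{lem:gate}(a). Applying the claim
to $w$ shows that the assignment satisfies $\varphi$.

(c) Fix a satisfying assignment. Call a Hamiltonian cycle of a partially built
circuit \defn{faithful} if, among the labeled wires built so far, it uses exactly
those with true labels. We claim that, at every stage, there is a faithful cycle
that uses the current key and a faithful cycle that avoids it. For the empty
circuit, take the two lifts of $ABCD$.

Suppose the next gate is attached at the current key $e$, with inputs $f$ and
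$f'$. Both inputs are labeled. By induction, we can choose a faithful cycle $H$
that uses $e$ exactly if the label of $f$ is false. Then $H$ uses exactly one of
$e$ and $f$, so Lemma~\ref{lem:gate}(c) applies. If the labeled output is \ORe{}
or \ANDe, the lift it provides is faithful. If the gate belongs to a variable,
then $H$ uses both inputs, and we obtain a faithful lift by choosing \YES{} or
\NO{} according to the assignment. In either case we may choose whether to use
the new key. This proves the claim.

The finished circuit therefore has a faithful cycle that uses $a$. This cycle
uses $s$ and $w$, and by Lemma~\ref{lem:idle} it avoids $g$. Lifting it through
the final gadget in mode III gives a cycle that also uses~$b$.
\end{proof}

\begin{theorem}\label{thm:four}
Cubic $4$-ASP is NP-complete, even for 3-connected graphs.
\end{theorem}

\begin{proof}
Containment is Lemma~\ref{lem:np}. For hardness, map a 3SAT instance $\varphi$
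to $G_\varphi$ and its four idle cycles. By Lemma~\ref{lem:reduction}, there is
a fifth Hamiltonian cycle if and only if $\varphi$ is satisfiable.
\end{proof}

\subsection{Any Even Number of Cycles}
\label{sec:more}

Hardness for one value of $k$ does not automatically give hardness for larger
values, because we must supply exactly $k$ cycles and leave no other easy ones.
A single prism lets us adjust the count.

\begin{theorem}\label{thm:even}
For every even $k\ge4$, cubic $k$-ASP is NP-complete, even for 3-connected
graphs.
\end{theorem}

\begin{proof}
We modify $G_\varphi$ so that the idle cycles have exactly $k$ lifts in total.

If $k\equiv0\pmod4$, let $m=k/2+1$, which is odd and at least 3. Expand an
endpoint of $a$ into an $m$-prism along $a$. Two idle cycles use $a$ and two
avoid it, so by Lemma~\ref{lem:prism} they have $2+2(m-2)=k$ lifts.

If $k\equiv2\pmod4$, let $m=k/2$, which is again odd and at least 3. First
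insert a Petersen gadget on $(a,b)$. By Lemma~\ref{lem:petersen}, the idle cycle
that avoids both edges has no lifts, and the other three have two lifts each.
Four of these six cycles use $a$ and two avoid it. Now expand an endpoint of $a$
into an $m$-prism along $a$. This gives $4+2(m-2)=k$ lifts.

In both cases the new graph is 3-connected, and we output it with these $k$
cycles. If $\varphi$ is unsatisfiable, there are no others, because every
Hamiltonian cycle is a lift. If $\varphi$ is satisfiable, then the cycle of
Lemma~\ref{lem:reduction}(c) uses $a$ and so has a lift. This lift avoids $g$,
so it is not one of the $k$ given cycles.
\end{proof}

\begin{corollary}
Assuming the Exponential Time Hypothesis, for each even $k\ge4$, cubic $k$-ASP
on $N$-vertex graphs cannot be solved in $2^{o(N)}$ time.
\end{corollary}

\begin{proof}
The hypothesis implies that 3SAT with $n$ variables and $c$ clauses cannot be
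solved in $2^{o(n+c)}$ time \cite{IPZ01}. Our graphs have $O(n+c)$ vertices.
\end{proof}

\section{Applications}
\label{sec:applications}

In this section, we apply our construction to four related questions:
Hamiltonian cycles with prescribed edges, unique Hamiltonicity, approximate
counting, and the structure of cubic graphs with few Hamiltonian cycles.

\subsection{Prescribed and Forbidden Edges}
\label{sec:prescribed}

Smith's theorem lets us keep any one edge of a Hamiltonian cycle when passing to
a second cycle. Asking to keep two edges, or to keep one edge out, makes the
existence question hard.

\begin{theorem}\label{thm:avoid}
Given a 3-connected cubic graph and a Hamiltonian cycle $H$, each of the
following problems is NP-complete:
\begin{enumerate}[(a)]
\item Given an edge $h\notin H$, does another Hamiltonian cycle avoid $h$?
\item Given two adjacent edges of $H$, does another Hamiltonian cycle use both?
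\end{enumerate}
\end{theorem}

\begin{proof}
Both problems are in NP. For hardness, bridge the edges $a$ and $b$ of
$G_\varphi$, and let $h$ be the edge joining the two new vertices. The graph
remains 3-connected, as in the proof of Lemma~\ref{lem:connected}. Its
Hamiltonian cycles that avoid $h$ correspond bijectively to the Hamiltonian
cycles of $G_\varphi$ that use both $a$ and $b$. Exactly one idle cycle does so;
let $H$ be the corresponding cycle. By Lemma~\ref{lem:reduction}, there is
another if and only if $\varphi$ is satisfiable. This proves (a). For (b),
prescribe the other two edges at an endpoint of $h$. A Hamiltonian cycle uses
both exactly when it avoids~$h$.
\end{proof}

\subsection{Uniquely Hamiltonian Graphs}

A graph is \defn{uniquely Hamiltonian} if it has exactly one Hamiltonian cycle.
Thomason's theorem implies that such a graph has at least two vertices of even
degree; see \cite{GMZ20} for a proof. Entringer and Swart \cite{ES80} showed that
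there are uniquely Hamiltonian graphs that are \defn{nearly cubic}, meaning that
two vertices have degree 4 and all others have degree~3. We show that
recognition is already hard with two vertices of even degree.

\begin{theorem}
Given a graph and a Hamiltonian cycle in it, deciding whether the graph is
uniquely Hamiltonian is coNP-complete for each of the following classes:
\begin{enumerate}[(a)]
\item graphs in which two vertices have degree 2 and all others have degree 3;
\item nearly cubic graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
A second cycle certifies a negative answer. For hardness, recall that exactly
one Hamiltonian cycle of $G_\varphi$ uses both $a$ and $b$ if $\varphi$ is
unsatisfiable, and at least two do otherwise. So it suffices to force $a$ and
$b$ without multiplying cycles. For (a), subdivide each of them once.

For (b), fix a uniquely Hamiltonian nearly cubic graph $R$ \cite{ES80}, and let
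$u$ be one of its vertices of degree~4. Two edges at $u$ are not on the
Hamiltonian cycle. At least one of them leads to a vertex $z$ of degree~3. Let
$z'$ and $z''$ be the other two neighbors of $z$, which are its neighbors on the
cycle. Then $R-z$ has exactly one Hamiltonian path from $z'$ to $z''$, because
any such path extends through $z$ to a Hamiltonian cycle of~$R$.

Replace the edge $a=pp'$ by a copy of $R-z$ together with the edges $pz'$ and
$p'z''$, and do the same for $b$. In each copy, $u$ now has degree 3 and every
other vertex has the same degree as in $R$. So the new graph is nearly cubic.
Each copy is attached by just two edges. A Hamiltonian cycle must use both, and
must follow the unique Hamiltonian path between them. Thus the Hamiltonian
cycles of the new graph correspond bijectively to those of $G_\varphi$ that use
$a$ and~$b$.
\end{proof}

\subsection{Approximate Counting}

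Prisms can multiply the cycles that come from satisfying assignments while
leaving the number of idle cycles unchanged.

\begin{theorem}
Given a 3-connected cubic graph on $N$ vertices and four of its Hamiltonian
cycles, it is NP-hard to distinguish the case that these are its only
Hamiltonian cycles from the case that it has at least $3^{N/9}$.
\end{theorem}

\begin{proof}
Let $M$ be the number of vertices of $G_\varphi$. Repeat the following $M$ times:
expand an endpoint of $g$ into a 5-prism along $g$. Each step adds eight
vertices, so $N=9M$. By Lemma~\ref{lem:prism}, each cycle of $G_\varphi$ that
uses $g$ has one lift, and each cycle that avoids $g$ has $3^M$ lifts. The claim
follows from Lemma~\ref{lem:reduction}.
\end{proof}

In particular, for every fixed $k\ge4$, even or odd, it is NP-complete to decide
whether a cubic graph, given with one Hamiltonian cycle, has more than $k$ of
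them.

\subsection{Minors and Treewidth}

The familiar cubic graphs with three Hamiltonian cycles have bounded treewidth.
They include the graphs obtained from $K_4$ by repeatedly replacing vertices with
triangles, and the generalized Petersen graphs in \cite{Sch89}. Our last
application shows, without any complexity assumption, that having four
Hamiltonian cycles implies no such bound.

\begin{theorem}
Every graph $K$ with $t\ge1$ edges and no isolated vertices is a minor of a
3-connected cubic graph that has $O(t)$ vertices and exactly four Hamiltonian
cycles. In particular, there are arbitrarily large $N$-vertex cubic graphs with
exactly four Hamiltonian cycles and treewidth $\Omega(N)$.
\end{theorem}

\begin{proof}
Build a circuit with one gate for each pair $(u,h)$, where $u$ is a vertex of $K$
and $h$ is an edge at $u$. Order the gates so that those of each vertex are
consecutive. Each edge of $K$ has two gates. Give the earlier one $s$ as both
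inputs, and give the later one the output \ORe{} of the earlier one as both
inputs.

Finally, insert a Petersen gadget on $(AC,BD)$. The cycle $ABCD$ avoids both of
these edges, so by Lemma~\ref{lem:idle} only the two cycles that use $g$ survive.
Each has two lifts. The resulting graph thus has exactly four Hamiltonian
cycles. It has $O(t)$ vertices and is 3-connected by Lemma~\ref{lem:connected}.

Let $X_u$ be the set of vertices in the gates of $u$. The only internal edges of
a logic gadget that later insertions delete are \KEY{} and \ORe, and the gadget
is connected without them. Consecutive logic gadgets are joined by the two edges
that replace the key of the first, and these edges are never deleted. So each
$X_u$ induces a connected subgraph. For each edge of $K$, the first gadget of its
later gate is inserted on an edge \ORe{} of its earlier gate. This creates two
edges between the gates. Only the one that inherits the name is subsequently
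deleted, so the gates remain adjacent. Contracting each $X_u$ therefore gives a
graph containing $K$.

For the last statement, let $K$ be a bounded-degree expander. Such graphs have
linear treewidth \cite{GM09}, and taking a minor cannot increase treewidth.
\end{proof}

\section{Open Problems}
\label{sec:open}

The main case we leave open is cubic $k$-ASP for odd $k\ge3$. The case $k=3$
amounts to recognizing cubic graphs with exactly three Hamiltonian cycles, given
those cycles. Our method cannot reach it directly: inserting a Petersen gadget
makes the number of Hamiltonian cycles even, and expanding a vertex into an odd
prism keeps it even. A first step would be to decide whether cubic graphs with
exactly three Hamiltonian cycles have bounded treewidth. If they do, they can be
recognized in polynomial time.

Our gadgets are neither planar (with their ports on the outer face) nor
bipartite. Is cubic $k$-ASP NP-complete for some $k\ge3$ in planar graphs, or in
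bipartite graphs?

Finally, the search problem for $k=1$ remains open in cubic graphs. Liu's
reduction \cite{Liu26} passes through a graph with many vertices of degree~2.
We have shown that two such vertices suffice for NP-hardness of the existence
question. Can one dispense with them entirely and still obtain PPA-hardness of
the search problem?

\begin{thebibliography}{GMZ20}

\bibitem[arX26]{CH26}
The PPA-hardness threshold for consensus halving.
Preprint, arXiv:2612.46886.

\bibitem[Chv73]{Chv73}
V.~Chv\'atal.
Flip-flops in hypohamiltonian graphs.
\textit{Canadian Mathematical Bulletin}, 16:33--41, 1973.

\bibitem[ES80]{ES80}
R.~C. Entringer and H.~Swart.
Spanning cycles of nearly cubic graphs.
\textit{Journal of Combinatorial Theory, Series B}, 29:303--309, 1980.

\bibitem[Fle14]{Fle14}
H.~Fleischner.
Uniquely Hamiltonian graphs of minimum degree 4.
\textit{Journal of Graph Theory}, 75:167--177, 2014.

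\bibitem[GJT76]{GJT76}
M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan.
The planar Hamiltonian circuit problem is NP-complete.
\textit{SIAM Journal on Computing}, 5:704--714, 1976.

\bibitem[GM09]{GM09}
M.~Grohe and D.~Marx.
On tree width, bramble size, and expansion.
\textit{Journal of Combinatorial Theory, Series B}, 99:218--228, 2009.

\bibitem[GMZ20]{GMZ20}
J.~Goedgebeur, B.~Meersman, and C.~T. Zamfirescu.
Graphs with few Hamiltonian cycles.
\textit{Mathematics of Computation}, 89:965--991, 2020.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\textit{Journal of Computer and System Sciences}, 63:512--530, 2001.

\bibitem[Isa75]{Isa75}
R.~Isaacs.
Infinite families of nontrivial trivalent graphs which are not Tait colorable.
\textit{American Mathematical Monthly}, 82:221--239, 1975.

\bibitem[Liu26]{Liu26}
Z.~Liu.
SMITH is PPA-complete.
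arXiv:2612.36592, 2026.

\bibitem[LOT03]{LOT03}
M.~Li\'skiewicz, M.~Ogihara, and S.~Toda.
The complexity of counting self-avoiding walks in subgraphs of two-dimensional
grids and hypercubes.
\textit{Theoretical Computer Science}, 304:129--156, 2003.

\bibitem[MIT24]{MIT24}
MIT Hardness Group, J.~Brunner, L.~Chung, E.~D. Demaine, J.~Diomidova,
D.~Hendrickson, and A.~Tockman.
ASP-completeness of Hamiltonicity in grid graphs, with applications to loop
puzzles.
arXiv:2405.08377. Conference version in FUN 2024.

\bibitem[Pap94]{Pap94}
C.~H. Papadimitriou.
On the complexity of the parity argument and other inefficient proofs of
existence.
\textit{Journal of Computer and System Sciences}, 48:498--532, 1994.

\bibitem[Sch89]{Sch89}
A.~J. Schwenk.
Enumeration of Hamiltonian cycles in certain generalized Petersen graphs.
\textit{Journal of Combinatorial Theory, Series B}, 47:53--59, 1989.

\bibitem[Set02]{Set02}
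T.~Seta.
The complexities of puzzles, Cross Sum, and their another solution problems
(ASP).
Senior thesis, University of Tokyo, 2002.

\bibitem[Tho78]{Tho78}
A.~G. Thomason.
Hamiltonian cycles and uniquely edge colourable graphs.
\textit{Annals of Discrete Mathematics}, 3:259--268, 1978.

\bibitem[Tut46]{Tut46}
W.~T. Tutte.
On Hamiltonian circuits.
\textit{Journal of the London Mathematical Society}, 21:98--101, 1946.

\bibitem[UN96]{UN96}
N.~Ueda and T.~Nagao.
NP-completeness results for NONOGRAM via parsimonious reductions.
Technical Report TR96-0008, Tokyo Institute of Technology, 1996.

\bibitem[YS03]{YS03}
T.~Yato and T.~Seta.
Complexity and completeness of finding another solution and its application to
puzzles.
\textit{IEICE Transactions on Fundamentals}, E86-A:1052--1060, 2003.

\end{thebibliography}

\end{document}
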